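\documentclass[a4paper]{article}
\usepackage[margin=2.68cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}

\title{Distributed Maximum Independent Set in Graphs with an Excluded Induced Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every class of graphs that excludes a fixed induced minor, Maximum Weight Independent Set has a deterministic $(1+\epsilon)$-approximation algorithm in the {\sf LOCAL} model with runtime $\frac1\epsilon\log^{\Order(1)}(\frac1\epsilon)\cdot 2^{\Order(\log^* n)}$. The same holds for all local packing problems. The result covers $k$-chordal graphs, which answers the independent set part of a question of Konrad and Zamaraev, as well as string graphs and minor-free graphs. Known lower bounds show that $\Omega(\frac1\epsilon+\log^* n)$ rounds are needed on paths and $\Omega(\log n)$ rounds on general graphs. Hence an induced-minor-closed class admits an approximation scheme with sublogarithmic runtime if and only if it is not the class of all graphs.

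The algorithm rests on a low-diameter decomposition that loses only an $\epsilon$-fraction of the optimum, however dense the graph is. It covers most of the graph by induced subgraphs in which all long paths are far from being shortest paths, and recurses on these subgraphs. The recursion has logarithmic depth, but each level can be simulated twice as fast as the one above it.
\end{abstract}

\section{Introduction}

\mypara{The {\sf LOCAL} Model}
In the {\sf LOCAL} model \cite{l92}, the nodes of a graph $G=(V,E)$ are processors with distinct identifiers. In each synchronous round, every node exchanges arbitrary messages with its neighbors, and local computation is free. The output of a node after $T$ rounds is thus a function of its radius-$T$ neighborhood. We assume that the nodes know an upper bound $n$ on $|V|$, and that identifiers and weights are positive integers bounded by $n^{\Order(1)}$.

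\mypara{Distributed Independent Sets}
In \textsc{Maximum Weight Independent Set} (\textsc{MWIS}), the task is to find a set of pairwise non-adjacent nodes of largest total weight. On general graphs, $(1+\epsilon)$-approximations can be computed in $\mathrm{poly}(\frac1\epsilon\log n)$ rounds \cite{gkm17,rg20}. For unit weights, $\Order(\frac1\epsilon\log n)$ randomized rounds suffice, and $\Omega(\log n)$ rounds are required even for a fixed $\epsilon$ \cite{bhkk16,cl23}.

Much faster algorithms exist for particular classes. For fixed $\epsilon$, a maximum independent set can be approximated in $\Order(\log^* n)$ rounds on planar graphs \cite{chw08}, on minor-free graphs \cite{c23}, and on graphs of bounded growth such as unit disk graphs \cite{knmw05,sw10}. This is optimal for deterministic algorithms, already on paths \cite{chw08,lw08}. Konrad and Zamaraev \cite{kz18} obtained the same dependency on $n$ for unweighted chordal graphs, which can be dense and have unbounded growth at the same time. They also proved that $\Omega(\frac1\epsilon)$ rounds are needed on paths. They asked how far the class of graphs can be enlarged, and in particular how to deal with \emph{$k$-chordal} graphs, i.e., graphs with no induced cycle longer than $k$.

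\mypara{Induced Minors}
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting nodes and contracting edges. Excluding an induced minor is a natural setting for this question, for two reasons.

\textbf{1. It unifies sparse and dense classes.} Minor-free graphs exclude an induced minor. The $k$-chordal graphs are exactly the graphs that exclude the cycle $C_{k+1}$. \emph{String graphs}, the intersection graphs of curves in the plane, exclude the $1$-subdivision of $K_5$ \cite{s66}. They include all chordal graphs and the intersection graphs of disks, segments and rectangles.

\textbf{2. Decompositions exist, but the known tools do not find them locally.} Walczak \cite{w26}, building on work of Hickingbotham et al.\ \cite{himw26}, recently presented a proof that these classes have bounded Assouad--Nagata dimension. The fast algorithms above, however, rely on sparsity, on bounded growth, or on a clique forest, and none of these is available. To our knowledge, no $o(\log n)$-round approximation scheme was known for $k$-chordal graphs with $k\ge4$ or for string graphs.

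\mypara{Results}
For every graph $H$, we give a deterministic $(1+\epsilon)$-approximation algorithm for \textsc{MWIS} on $H$-induced-minor-free graphs that runs in
\[
\tfrac1\epsilon\log^{\Order(1)}(\tfrac1\epsilon)\cdot 2^{\Order(\log^* n)}
\]
rounds (\textbf{Theorem~\ref{thm:main}}). The hidden constants depend only on $H$, and no representation of the graph is required. The dependency on $\epsilon$ is optimal up to the logarithmic factor. The dependency on $n$ is smaller than every fixed iterate of the logarithm, but we do not reach the lower bound of $\log^* n$. The theorem also applies to maximum weight matching, maximum induced forest and every other local packing problem. It yields a dichotomy for induced-minor-closed classes (\textbf{Corollary~\ref{cor:dichotomy}}).

These results follow from a decomposition theorem (\textbf{Theorem~\ref{thm:ldd}}). Let $f$ be any monotone subadditive set function that is additive on sets with no edge between them, such as the independence number. In the runtime above, we compute a set $S$ with $f(S)\le\epsilon f(V)$ such that all components of $G-S$ have weak diameter $\Order(\frac1\epsilon)$.

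\mypara{Techniques}
We do not try to find components of small diameter directly. We first find \emph{crooked} sets, in which a long path of length $k$ has its ends at distance only about $k/C$ in $G$, for a large constant $C$. An algorithm on a crooked set can be simulated in $G$ about $C$ times faster. We can therefore decompose the crooked sets recursively, and the runtimes of the levels form a convergent series. After each level, a local search brings the number of colors back down.

Crooked sets are found by looking at how $f$ grows on balls. Where it grows slowly, a node sees few other nodes that are far apart, and we adapt the witness argument of Schneider and Wattenhofer \cite{sw10}. Elsewhere, we group the nodes by the value of $f$ on their balls. A nearly shortest path inside a group passes many balls that are much heavier than the path itself. Our Spider Lemma shows that far-apart paths cannot share these heavy balls too often without creating the excluded induced minor. After a trimming step, we can thus afford to delete all such paths.

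Two further ingredients have predecessors. The grouping uses the recursion on common prefixes of Cole and Vishkin \cite{cv86}, in the form developed for private learning of thresholds \cite{bns14,bnsv15}. The truncation argument in the Spider Lemma resembles Dvo\v{r}\'ak's bound on admissibility in sparse graphs \cite{d13}. As in the work of Bonamy et al.\ \cite{bdgpsw26} on constant-factor approximations, the partitions given by bounded dimension appear only in the analysis.

\mypara{Outline}
Section~\ref{sec:prelim} contains definitions and the two theorems that we use without proof. Section~\ref{sec:thresholds} gives the grouping procedure, and Section~\ref{sec:spiders} the Spider Lemma. Crooked sets are computed in Section~\ref{sec:crooked} and used for the decomposition in Section~\ref{sec:ldd}. Section~\ref{sec:mis} derives the approximation algorithms, and Section~\ref{sec:conclusion} lists open problems.

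\section{Preliminaries}\label{sec:prelim}

\mypara{Notation and Definitions for Graphs}
We write $B(v,r)$ for the set of nodes within distance $r$ of a node $v$, and $\Gamma^r[U]$ for the set of nodes within distance $r$ of a set $U$. We put $\Gamma[U]=\Gamma^1[U]$ and $\Gamma(U)=\Gamma[U]\setminus U$. Two sets are \emph{anticomplete} if their distance is at least $2$. The \emph{weak diameter} of $U$ in $G$ is the largest distance in $G$ between two nodes of $U$. The \emph{components of $U$} are those of $G[U]$. The power $G^r$ joins distinct nodes at distance at most $r$. Logarithms are binary, and $\tau:=2^{\log^* n}$. The value of $n$ is kept when we pass to subgraphs.

\mypara{The Class $\GG$}
Fix an integer $h\ge\max\{3,|V(H)|\}$. Let $K_h^{(1)}$ be $K_h$ with every edge subdivided once, and let $\GG$ be the class of graphs that exclude $K_h^{(1)}$ as an induced minor. Since $H$ is an induced minor of $K_h^{(1)}$, all $H$-induced-minor-free graphs are in $\GG$. Constants may depend on $h$ throughout.

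A \emph{$3$-fat model} of $K_h$ consists of non-empty connected sets $B_x$, one for each vertex and each edge $x$ of $K_h$. The sets of an edge and of one of its ends intersect, and all other pairs of sets are at distance at least $3$.

\begin{lemma}\label{lem:class}
The class $\GG$ is closed under induced subgraphs and odd powers, and no graph in $\GG$ has a $3$-fat model of $K_h$.
\end{lemma}
\begin{proof}
Suppose that $G$ has non-empty connected sets $B_x$, indexed by the vertices and edges of $K_h$, such that two of them fail to be anticomplete exactly when they belong to an edge and one of its ends. For every edge $uv$, replace $B_{uv}$ by the interior of a shortest path from $B_u$ to $B_v$ in $G[B_u\cup B_{uv}\cup B_v]$. This exhibits $K_h^{(1)}$ as an induced minor of $G$.

A $3$-fat model is such a family of sets. If $r$ is odd and $K_h^{(1)}$ is an induced minor of $G^r$, then the $\frac{r-1}{2}$-neighborhoods in $G$ of the contracted sets form such a family too. Closure under induced subgraphs is immediate.
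\end{proof}

The next theorem is \cite[Theorem~1]{w26}, for graphs without a $3$-fat model of $K_h$, with the definition of Assouad--Nagata dimension written out. By Lemma~\ref{lem:class}, it applies to $\GG$.

\begin{theorem}[\cite{w26}]\label{thm:an}
There are positive integers $c,\beta_0$ with the following property. For every graph $G$ without a $3$-fat model of $K_h$ and every integer $r\ge1$, the nodes can be colored with $c$ colors so that every monochromatic component of $G^r$ has weak diameter at most $\beta_0r$ in $G$.
\end{theorem}

We call these components the \emph{cells} of an \emph{$r$-partition}. Distinct cells of the same color are at distance more than $r$. We put $\beta:=4\beta_0$.

\begin{theorem}[Mader \cite{m67}]\label{thm:mader}
There is a positive integer $d$ such that every $K_h$-minor-free graph with $N$ vertices has at most $dN$ edges.
\end{theorem}

\mypara{Size Functions}
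A \emph{size function} on $G$ assigns to every $U\subseteq V$ an integer $0\le f(U)\le n^{\Order(1)}$ such that:
\begin{enumerate}
\item $f(\emptyset)=0$, and $f(U)\le f(U\cup W)\le f(U)+f(W)$ for all $U,W$;
\item $f(U\cup W)=f(U)+f(W)$ if $U$ and $W$ are anticomplete;
\item $f(U)$ can be computed from the inputs of the nodes of $U$.
\end{enumerate}
The main example is the largest weight of an independent set in $G[U]$, where the input of a node is its weight and its list of neighbors. A size function on $G$ is also a size function on every graph $G^r[U]$. For the cells $Q$ of any $r$-partition, Property~2 gives
\begin{equation}\label{eq:cells}
\sum_Q f(Q\cap U)\le c\,f(U).
\end{equation}

\section{Computing Local Thresholds}\label{sec:thresholds}

The following lemma rounds a function upwards so that the rounded values are locally constant on each color class. It holds in all graphs.

\begin{lemma}[Threshold Lemma]\label{lem:threshold}
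For every $M$ there is a $t=\Order(2^{\log^* M})$ with the following property. Given $\varphi:V\to\{0,\dots,M\}$, in $\Order(t+1)$ rounds every node $v$ can compute one of $\Order(3^{\log^* M})$ colors and an integer \emph{threshold} $q(v)$ such that:
\begin{enumerate}
\item $\varphi(v)\le q(v)\le\max_{u\in B(v,t)}\varphi(u)$;
\item adjacent nodes of the same color have the same threshold.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M\le2$, use $\varphi(v)$ as both color and threshold, with $t=0$. Otherwise, let $t'$ be the radius for $M'=\lceil\log(M+1)\rceil<M$, and put $t=2t'+2$. Define $g(v)=\max_{u\in B(v,t'+1)}\varphi(u)$. Let $\psi(v)\le M'$ be the least $k\ge0$ for which $\lfloor g/2^k\rfloor$ is constant on $B(v,1)$. Apply the lemma to $\psi$, and let $k=k(v)$ be the resulting threshold.

Let $I(v)$ be the interval from $\varphi(v)$ to $\max_{u\in B(v,t)}\varphi(u)$. It contains $g(u)$ for every $u\in B(v,t'+1)$. If $k=0$, put $q(v)=g(v)$ and $y(v)=0$. If $k\ge1$, then some $w\in B(v,t')$ has $\psi(w)\ge k$, so $\lfloor g/2^{k-1}\rfloor$ is not constant on $B(v,t'+1)$. Hence $I(v)$ contains a number
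\[
q(v)=2^k\lfloor g(v)/2^k\rfloor+y(v)\,2^{k-1}\qquad\text{with } y(v)\in\{0,1,2\}.
\]
The new color of $v$ is the pair of its color from the recursion and $y(v)$.

Adjacent nodes $u,v$ with the same new color have the same $k$ and the same $y$. Since $k\ge\psi(v)$, they also agree on $\lfloor g/2^k\rfloor$, so $q(u)=q(v)$. There are $\log^*M+\Order(1)$ levels of recursion. Each triples the number of colors, replaces $t'$ by $2t'+2$, and adds $\Order(t'+1)$ rounds.
\end{proof}

\section{Counting Spiders}\label{sec:spiders}

Throughout this section, $G\in\GG$ and $m:=2cd$.

\begin{definition}[Spider]
A \emph{spider attached to $Z\subseteq V$} consists of a connected set, its \emph{body}, and $m$ paths, its \emph{legs}. Every leg starts in the body and ends in $Z$, and any two legs are at distance more than $\beta+4$.
\end{definition}

A spider is \emph{$Z$-free} if its body is at distance at least $3$ from $Z$. In this case, the \emph{tip} of a leg is its first node at distance $2$ from $Z$. The \emph{$Z$-trunk} is the union of the body and the legs, each cut off after its tip. We first count spiders whose trunks do not touch.

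\begin{lemma}\label{lem:trunks}
A family of $Z$-free spiders attached to $Z$ whose $Z$-trunks are pairwise anticomplete has at most $2c|Z|$ members.
\end{lemma}
\begin{proof}
Fix a $4$-partition. For every tip $u$, choose $z(u)\in Z$ at distance $2$ from $u$, and give $u$ the color of $z(u)$. Every spider has $2d$ tips of one color, and this color is the same for at least a $\frac1c$-fraction of the spiders. Keep only these spiders, each with $2d$ legs of this color. Let $Z^*$ be the set of nodes of $Z$ of this color.

Start with $U=\Gamma[Z^*]$. As long as a remaining spider has a tip adjacent to two components of $U$, add this tip to $U$ and discard the spider. Each step merges components, so at most $|Z|$ spiders are discarded. Afterwards, every remaining tip $u$ is adjacent to exactly one component of $U$, and this component contains $z(u)$.

The added tips belong to different trunks, so they are pairwise non-adjacent. Hence the nodes of $Z^*$ in one component of $U$ are linked by steps of length at most $4$, and lie in one cell. Two tips adjacent to the same component are thus at distance at most $\beta+4$. Consequently, the $2d$ tips of a spider are adjacent to distinct components.

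Let $J$ be the bipartite graph that joins each of the $N$ remaining spiders to these $2d$ components. A trunk without its tips is connected and anticomplete to $U$. Contract all these sets and all components of $U$, keep the tips, and delete everything else. The result is the $1$-subdivision of $J$. A $K_h$ minor in $J$ would therefore give $K_h^{(1)}$ as an induced minor of $G$. By Theorem~\ref{thm:mader}, $2dN\le d(N+|Z|)$, so $N\le|Z|$. The original family thus has at most $c(N+|Z|)\le2c|Z|$ members.
\end{proof}

In the next lemma, the legs of different spiders may cross arbitrarily. Put $A(\ell):=(1+2c\ell)^\ell$.

\begin{lemma}[Spider Lemma]\label{lem:spider}
Consider a family of spiders attached to $Z$, each with at most $\ell$ nodes, whose bodies are at pairwise distance at least $5$. Then the family has at most $A(\ell)|Z|$ members.
\end{lemma}
\begin{proof}
Let $Z_0=Z$. Given $Z_k$, choose a maximal subfamily $\mathcal F_k$ of $Z_k$-free spiders with pairwise anticomplete $Z_k$-trunks. Obtain $Z_{k+1}$ by adding these trunks to $Z_k$. By Lemma~\ref{lem:trunks}, $|Z_{k+1}|\le(1+2c\ell)|Z_k|$.

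Consider a $Z_{k+1}$-free spider. It is $Z_k$-free and not in $\mathcal F_k$. By maximality, its $Z_k$-trunk has a node within distance $1$ of $Z_{k+1}$. This node is not in the body, so it has a predecessor on a leg, which is within distance $2$ of $Z_{k+1}$. The tip of this leg thus moves strictly towards the start of the leg, and no tip moves the other way.

The legs have total length less than $\ell$, so no spider is $Z_\ell$-free. Every body is therefore within distance $2$ of a node of $Z_\ell$, and no node serves two bodies. The family has at most $|Z_\ell|\le A(\ell)|Z|$ members.
\end{proof}

As a first application, we show that if all balls of some radius are light, then few balls of the next radius are heavy. Put $b:=2\beta+5$ and $a:=2b+4$.

\begin{lemma}\label{lem:step}
For every integer $j\ge a$ and every $\delta>0$ there is a constant $K$ with the following property. If $f$ is a size function and $f(B(v,j))\le\theta$ for all $v$, where $\theta>0$, then the set $S=\{v: f(B(v,j+1))>K\theta\}$ satisfies $f(S)\le\delta f(V)$.
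\end{lemma}
\begin{proof}
Put $\ell=m(j+\beta+2)$, $\omega=2cmA(\ell)/\delta$ and $K=\ell+1+\omega\ln(2m)$. Let $T\subseteq S$ be a maximal set of nodes at pairwise distance more than $a$. The balls of radius $a$ around $T$ cover $S$, so $f(S)\le|T|\theta$.

Fix a $4$-partition and a representative node in each cell. For $i=1,\dots,m$, let $Z_i$ contain the representative of each cell $Q$ with probability $\min\{1,f(Q)/(\omega\theta)\}$, with all choices independent. By \eqref{eq:cells}, the union $Z$ of these sets has expected size at most $cmf(V)/(\omega\theta)$.

For each $v\in T$ we try to build a spider, using $Z_i$ for its $i$-th leg. For every $u$ with $b\le\dist(v,u)\le j+1$, fix a shortest path from $v$ to $u$. Its first $b$ edges form the \emph{stem} of $u$, and the rest is the \emph{tail} of $u$. Suppose that $i-1$ legs have been built. Call $u$ \emph{available} if its tail is at distance at least $b$ from these legs.

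If the tail of $u$ passes within distance $b-1$ of a node $y$, then $\dist(y,u)\le(b-1)+(j+1-b)=j$. Hence the nodes of $B(v,j+1)$ that are not available are covered by $B(v,j)$ and at most $\ell$ further balls of radius $j$. The available nodes therefore have size at least $(K-\ell-1)\theta$. They are determined by $Z_1,\dots,Z_{i-1}$. So, except with probability at most $e^{-(K-\ell-1)/\omega}=\frac1{2m}$, some available node $u$ lies in a cell whose representative is in $Z_i$. Follow the tail of $u$, continue for at most $\beta$ steps to the representative, and let the $i$-th leg be a path with the same ends inside this walk. Its distance from the earlier legs is at least $b-\beta>\beta+4$.

With probability at least $\frac12$, all $m$ legs are built. We then take the union of the $m$ stems as the body and obtain a spider with at most $\ell$ nodes. The body lies in $B(v,b)$, so different bodies are at distance at least $5$. Lemma~\ref{lem:spider} gives $|T|/2\le A(\ell)\,\mathbb E|Z|$. Hence $f(S)\le2cmA(\ell)f(V)/\omega=\delta f(V)$.
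\end{proof}

\begin{corollary}[Trimming]\label{cor:trim}
For every constant $L\ge a$ there is a constant $K_L\ge1$ with the following property. Suppose that the nodes know a value $\theta>0$ such that all balls of radius $a$ have size at most $\theta$. In $\Order(1)$ rounds they can compute a set $S$ with $f(S)\le f(V)/2$ such that all balls of radius $L$ in the graph $G-S$ have size at most $K_L\theta$.
\end{corollary}
\begin{proof}
For $j=a,\dots,L-1$, apply Lemma~\ref{lem:step} with $\delta=\frac1{2L}$ to the current graph, delete the set that it defines, and multiply $\theta$ by $K$.
\end{proof}

\section{Computing Crooked Sets}\label{sec:crooked}

\begin{definition}[Crooked Set]
A set $U$ is \emph{$(C,R)$-crooked} in $G$ if $\dist_G(u,v)\le k/C+R$ whenever $G[U]$ contains a path of length $k$ from $u$ to $v$.
\end{definition}

Subsets of crooked sets are crooked, and a set that is crooked in an induced subgraph of $G$ is crooked in $G$. In this section, $G\in\GG$, $f$ is a size function, and $C$ is a constant positive integer.

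\subsection{Algorithm}

We first delete all nodes with $f(\{v\})=0$, which does not change $f(V)$. Let $M=n^{\Order(1)}$ bound the identifiers and the values of $f$. Let $s=\Order(\tau)$ be an odd integer that is at least the radius $t$ of Lemma~\ref{lem:threshold} for this $M$. Put $G_1=G^s$, which is in $\GG$. \emph{In Algorithm~1 and Lemmas~\ref{lem:doubling}--\ref{lem:capture}, balls and distances refer to $G_1$ unless stated otherwise. The Threshold Lemma is always applied in $G$ itself.} We choose the following constants, in this order:
\begin{gather*}
\rho=5a+1,\qquad \sigma=2\rho+1,\qquad \rho'=3\rho+2,\qquad \lambda=4\rho'+\beta+7,\qquad \kappa=m\lambda,\\
L=2C\kappa+1,\qquad \ell=C\kappa+1+m(2\rho'+2),\qquad \Lambda=16K_LA(\ell).
\end{gather*}

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\begin{enumerate}
\item \textbf{Doubling Phase.} Let $D=\{v: f(B(v,\rho'))\le\Lambda f(B(v,\rho))\}$. Initially, $D$ forms one \emph{group}. Repeat the following for all groups $X$ in parallel, until all nodes of $D$ have stopped.
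\begin{enumerate}
\item For $u\in V$, let $\varphi_X(u)$ be the largest identifier in $X\cap B(u,\sigma)$, or $0$ if there is none. Apply Lemma~\ref{lem:threshold} to $\varphi_X$. Every $v\in X$ appends its color to a list.
\item A node $v\in X$ \emph{stops} if its threshold is the largest identifier in $X\cap B(v,\sigma+1)$. The other nodes of $X$ form new groups, one for each value of the threshold.
\end{enumerate}
For every possible list, output the set of nodes of $D$ with this list.

\item \textbf{Grouping Phase.} Apply Lemma~\ref{lem:threshold} to $\varphi(v)=\lceil\log f(B(v,5a))\rceil$. Let $X_q$ be the set of nodes outside $D$ with threshold $q$.

\item \textbf{Deletion Phase.} For all $q$ in parallel:
\begin{enumerate}
\item Apply Corollary~\ref{cor:trim} to $G_1^5[X_q]$ with $\theta=2^q$. Let $X'_q$ be the set of remaining nodes.
\item Call a path in $G_1[X_q']$ \emph{straight} if it has length at most $C\kappa$ and its ends are at distance more than $\kappa$. Let $W_q$ be the union of all straight paths, and put $Y_q=X'_q\setminus W_q$.
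\end{enumerate}
For every color of Phase~2, output the set of nodes of $\bigcup_qY_q$ with this color.
\end{enumerate}}}

\smallskip
\textbf{Algorithm 1.} Computing crooked sets of large total size.
\end{center}

Step 3(a) is legitimate. The graph $G_1^5[X_q]$ is in $\GG$, and its ball of radius $a$ around $v$ lies in $B(v,5a)$, which has size at most $2^{\varphi(v)}\le2^q$.

\subsection{Analysis}

We treat the Doubling Phase first, and then bound the cost of deleting the straight paths.

\begin{lemma}\label{lem:doubling}
The Doubling Phase ends after at most $\Lambda^2+1$ iterations. For every set $U$ that it outputs, every component of $G[U]$ has weak diameter at most $\kappa$ in $G_1$.
\end{lemma}
\begin{proof}
Let $v\in X$ have threshold $q$ in some iteration. Since $t\le s$, the value $q$ is at most the largest identifier in $X\cap B(v,\sigma+1)$. If $v$ does not stop, then some $w\in X\cap B(v,\sigma+1)$ has an identifier larger than $q$. We call $w$ the \emph{witness} of $v$ in this iteration. Every node $u$ in the new group of $v$ has $\varphi_X(u)\le q$, so $\dist(u,w)>\sigma$. All later witnesses of $v$ lie in this new group.

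Suppose that $v$ has witnesses $w_1,\dots,w_k$. The balls $B(w_i,\rho)$ are pairwise anticomplete and contained in $B(v,\rho')$. Moreover, $B(v,\rho)\subseteq B(w_i,\rho')$. Since $v$ and all $w_i$ are in $D$,
\[
\frac k\Lambda f(B(v,\rho))\le\sum_i f(B(w_i,\rho))\le f(B(v,\rho'))\le\Lambda f(B(v,\rho)).
\]
As $f(B(v,\rho))>0$, we get $k\le\Lambda^2$.

Let $u,v$ be adjacent in $G$ and have the same list. By induction, they are in the same group and receive the same threshold in every iteration. Hence all nodes of a component have the same final threshold. This threshold is the identifier of a node within distance $\sigma+1$ of each of them, and $2\sigma+2\le\kappa$.
\end{proof}

\begin{lemma}\label{lem:straight}
$\sum_q f(W_q)\le f(V)/4$.
\end{lemma}
\begin{proof}
Let $v\in X_q$. Some $u\in B(v,1)$ has $\varphi(u)\ge q$, so $f(B(v,\rho))\ge2^{q-1}$. As $v\notin D$, this gives
\begin{equation}\label{eq:heavy}
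f(B(v,\rho'))\ge\Lambda2^{q-1}.
\end{equation}
Go through all nodes $z$ in non-increasing order of $f(B(z,\rho'))$, and add $z$ to a set $Z$ if its distance from all nodes added before exceeds $2\rho'+1$. Let $Z_q=\{z\in Z: f(B(z,\rho'))\ge\Lambda2^{q-1}\}$. By \eqref{eq:heavy}, every node of $X_q$ is within distance $2\rho'+1$ of $Z_q$. The balls $B(z,\rho')$ with $z\in Z$ are pairwise anticomplete, so summing a geometric series for each $z$ gives
\begin{equation}\label{eq:net}
\sum_q2^q|Z_q|\le\sum_{z\in Z}\frac4\Lambda f(B(z,\rho'))\le\frac4\Lambda f(V).
\end{equation}

Let $\mathcal P_q$ be a maximal family of straight paths in $G_1[X'_q]$ at pairwise distance at least $5$. Every $P\in\mathcal P_q$ contains nodes at distances $0,\lambda,\dots,(m-1)\lambda$ from its first node. Join each of them to $Z_q$ by a shortest path in $G_1$. These $m$ paths are at pairwise distance at least $\lambda-2(2\rho'+1)=\beta+5$. With $P$ as the body, they form a spider in $G_1$ with at most $\ell$ nodes. Lemma~\ref{lem:spider} gives $|\mathcal P_q|\le A(\ell)|Z_q|$.

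Every straight path in $G_1[X'_q]$ is within distance $4$ of some $P\in\mathcal P_q$. It therefore lies in the ball of radius $L$ of the graph $G_1^5[X'_q]$ around the first node of $P$. By Step 3(a), this ball has size at most $K_L2^q$. Hence $f(W_q)\le K_LA(\ell)\,2^q|Z_q|$, and the lemma follows from \eqref{eq:net} and the choice of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:capture}
Algorithm~1 runs in $\Order(\tau)$ rounds. It outputs $N=\tau^{\Order(1)}$ sets $V_1,\dots,V_N$ that are $(C,\kappa s)$-crooked in $G$ and satisfy $\sum_if(V_i)\ge f(V)/4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:doubling}, the algorithm consists of $\Order(1)$ steps, each taking $\Order(1)$ rounds in $G_1$ or one call of Lemma~\ref{lem:threshold} per group. The lists have constant length. This gives the runtime and the number of sets. The sets of Phase~1 are crooked by Lemma~\ref{lem:doubling}.

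Consider a path of $G$ of length at most $C\kappa s$ inside a set output in Phase~3. Its nodes have the same color and hence the same threshold $q$. Every $s$-th node, together with the last one, gives a walk of length at most $C\kappa$ in $G_1[Y_q]$. Since $Y_q$ contains no straight path, its ends are at distance at most $\kappa s$ in $G$. Cutting a path of length $k$ into $\lceil k/(C\kappa s)\rceil$ such subpaths shows that the set is $(C,\kappa s)$-crooked.

Within one color, the parts in different sets $Y_q$ are anticomplete in $G$, so their sizes add up. Using subadditivity, Corollary~\ref{cor:trim} and Lemma~\ref{lem:straight}, we obtain
\[
\sum_if(V_i)\ge f(D)+\sum_qf(Y_q)\ge f(D)+\frac12\sum_qf(X_q)-\sum_qf(W_q)\ge\frac14f(V).\qedhere
\]
\end{proof}

Since $f$ is only subadditive, removing a set of large size need not reduce the size of the rest. Removing its neighborhood as well does.

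\begin{lemma}[Covering Lemma]\label{lem:cover}
For every integer $x\ge1$, in $x\tau^{\Order(1)}$ rounds we can compute $x\tau^{\Order(1)}$ disjoint $(C,\Order(\tau))$-crooked sets such that the nodes outside them have size at most $2^{-x}f(V)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:capture} to $G^3$ with the constant $3C$. This gives sets $V_1,\dots,V_N$ that are $(3C,R)$-crooked in $G^3$, with $R=\Order(\tau)$. Let $U_i=\Gamma_G[V_i]$. Moving each node of a path in $G[U_i]$ by at most one step into $V_i$ gives a walk in $G^3[V_i]$ that is no longer than the path. Hence $U_i$ is $(C,3R+2)$-crooked in $G$.

The set $V'=V\setminus\bigcup_iU_i$ is anticomplete to every $V_i$, so
\[
f(V')\le f(V)-\max_if(V_i)\le\left(1-\tfrac1{4N}\right)f(V).
\]
Continue on $G[V']$, for $4Nx$ iterations in total. A node that lies in several sets stays only in the first.
\end{proof}

\section{Low-Diameter Decomposition}\label{sec:ldd}

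We again assume that $G\in\GG$ and that $f$ is a size function.

\subsection{Local Search}

A coloring of well-separated clusters with few colors lets us run a local search in parallel. The next lemma uses this to find a small separator.

\begin{lemma}\label{lem:search}
For every $\epsilon\in(0,1)$ there is an odd integer $p=p(\epsilon)=\Order(\frac1\epsilon)$ with the following property. Suppose that $U\subseteq V$ is partitioned into clusters of weak diameter at most $D$ in $G$. Suppose that the clusters are colored with $N$ colors, and that clusters of the same color are at distance more than $p$. Then in $\Order(N\log(\frac{2N}\epsilon)(D+p))$ rounds we can compute $S\subseteq U$ such that $f(S)\le\epsilon f(U)$ and every component of $U\setminus S$ has weak diameter at most $p$.
\end{lemma}
\begin{proof}
Put $\mu=\lceil4c^2/\epsilon\rceil$, $r=2\beta+4\mu$, $\Delta=(\beta_0+1)r$ and $p=2\Delta+3$. The clusters communicate through $G$, but neighborhoods and weak diameters in this proof refer to $G[U]$.

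A \emph{piece} is a non-empty set of weak diameter at most $\beta$, and its \emph{cost} is its size. Let $g(W)$ be the least total cost of a partition of $W$ into pieces. Applying \eqref{eq:cells} to a $4$-partition of $G[U]$ gives $g(W)\le cf(W)$.

We maintain a multiset of pieces, with union $S$ and total cost $\Phi\ge f(S)$. The invariant is that all components of $U\setminus S$ have weak diameter at most $\Delta$. Initially, every cluster is partitioned optimally into pieces, so $S=U$ and $\Phi\le cNf(U)$.

A \emph{move} of a cluster $X$ is a set $W\subseteq\Gamma^\Delta[X]$ whose components have weak diameter at most $\Delta$. It removes the pieces contained in $W$, whose total cost we denote by $\mathrm{rem}(W)$, and adds an optimal partition of $\Gamma(W)$ into pieces. Afterwards, every component of $U\setminus S$ lies in a component of $W$ or in an old component, so the invariant is kept. The \emph{score} of the move is $\mathrm{rem}(W)-2g(\Gamma(W))$. The empty move has score $0$. A move of non-negative score decreases $\Phi$ by at least its score, and by at least $\mathrm{rem}(W)/2$.

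A \emph{sweep} goes through the $N$ colors in order and lets every cluster of the current color make a move of maximum score. Simultaneous moves are at distance more than $3$ and do not interfere. A sweep takes $\Order(N(D+p))$ rounds. It remains to show that a sweep that starts with $\Phi>\epsilon f(U)$ decreases the cost by some $\xi\ge\Phi/(6c)$. Then $\Order(\log\frac{2N}\epsilon)$ sweeps suffice.

Take an $r$-partition of $G[U]$. For one of its colors, the cells $Q_1,Q_2,\dots$ of this color meet pieces of total cost at least $\Phi/c$ at the start of the sweep. The sets $\Gamma(\Gamma^j[Q_k])$, over all $k$ and all $j\in\{\beta,\beta+2,\dots,\beta+2\mu-2\}$, are pairwise anticomplete. Hence for one of these $j$, the sets $W_k=\Gamma^j[Q_k]$ satisfy
\[
2\sum_kg(\Gamma(W_k))\le\frac{2c}\mu f(U)\le\frac\Phi{2c}.
\]
The sets $W_k$ are pairwise anticomplete and have weak diameter at most $\Delta$, and $W_k$ contains every piece that meets $Q_k$. Assign each $W_k$ to a cluster that it meets. The union of the sets assigned to a cluster is one of its moves.

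The pieces removed during the sweep have total cost at most $2\xi$. So the scores of these moves, each evaluated when its cluster has its turn, add up to at least $\Phi/c-2\xi-\Phi/(2c)$. The moves actually made score at least as much. Thus $\xi\ge\Phi/(2c)-2\xi$, as required.
\end{proof}

\subsection{Algorithm}

Let $p_0=p(\frac12)$, which is a constant. An \emph{$x$-decomposition} of $G$ consists of $2x$ disjoint, possibly empty sets whose components have weak diameter at most $p_0$, such that the nodes outside these sets have size at most $2^{-x}f(V)$. Algorithm~2 computes one when it is called with $i=0$.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\textbf{Input:} a graph $G\in\GG$, a size function $f$, an integer $x\ge1$, and the depth $i$.

\smallskip
\textbf{if} $i=\lceil\log n\rceil$ \textbf{then} collect every component of $G$, and compute an $x$-decomposition of it by exhaustive search. \textbf{Otherwise:}
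\begin{enumerate}
\item \textbf{Covering Phase.} Apply Lemma~\ref{lem:cover} to $G'=G^{p_0}$, with $C=2p_0$ and with $x+2$ in place of $x$. Let $U_1,\dots,U_N$ be the resulting crooked sets.
\item \textbf{Recursion Phase.} Put $x'=x+2+\lceil\log N\rceil$. For all $j$ in parallel, compute an $x'$-decomposition of $G'[U_j]$ at depth $i+1$. Let $U$ be the union of the $2x'N$ sets obtained. The components in $G'$ of each of these sets are the clusters of one color.
\item \textbf{Color Reduction Phase.} Repeat $x+1$ times: apply Lemma~\ref{lem:search} with $\epsilon=\frac12$ to $U$ in $G$, output $U\setminus S$, and replace $U$ by $S$, restricting the clusters accordingly.
\end{enumerate}}}

\smallskip
\textbf{Algorithm 2.} Computing an $x$-decomposition.
\end{center}

\subsection{Analysis}

\begin{lemma}\label{lem:rec}
Algorithm~2 computes an $x$-decomposition in $(x\tau)^{\Order(1)}$ rounds.
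\end{lemma}
\begin{proof}
By Lemma~\ref{lem:class}, all graphs in the recursion are in $\GG$. At the last level, every component has an $x$-decomposition, as we see by applying Lemma~\ref{lem:search} $x$ times with the component as the only cluster. Since $f$ is additive over components, these combine into an $x$-decomposition of $G$.

At any other level, the set $U$ of Phase~2 satisfies
\[
f(V\setminus U)\le2^{-x-2}f(V)+N2^{-x'}f(V)\le2^{-x-1}f(V).
\]
The clusters have weak diameter at most $p_0^2$ in $G$, and clusters of the same color are at distance more than $p_0$ in $G$. So Lemma~\ref{lem:search} applies. Phase~3 outputs $x+1\le2x$ sets and leaves a part of $U$ of size at most $2^{-x-1}f(V)$. This proves correctness.

Let $x_i$ be the parameter at depth $i$, and let $T_i$ be the runtime at this depth, counted in rounds of the graph of that call. Phases~1 and~3 take $(x_i\tau)^{\Order(1)}$ rounds. In Phase~2, the output of $v\in U_j$ depends only on its radius-$T_{i+1}$ neighborhood in $G'[U_j]$. As $U_j$ is crooked in $G'$, this neighborhood lies within distance $T_{i+1}/C+\Order(\tau)$ of $v$ in $G'$. Node $v$ can collect it in $G$ and simulate the whole recursive call by itself. Since $C=2p_0$,
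\[
T_i\le\tfrac12T_{i+1}+(x_i\tau)^{\Order(1)},\qquad T_{\lceil\log n\rceil}\le n,
\]
with constants that do not depend on $i$.

We have $x_{i+1}\le x_i+\Order(\log(2x_i\tau))\le x_i+K\sqrt{x_i\tau}$ for a constant $K$. Hence $\sqrt{x_{i+1}}\le\sqrt{x_i}+K\sqrt\tau$, and $x_i\le(1+iK)^2x\tau$. It follows that
\[
T_0\le1+\sum_{i\ge0}2^{-i}\left((1+iK)^2x\tau^2\right)^{\Order(1)}=(x\tau)^{\Order(1)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ldd}
Let $G\in\GG$, let $f$ be a size function on $G$, and let $\epsilon\in(0,\frac12)$. There is a deterministic {\sf LOCAL} algorithm that computes a set $S$ with $f(S)\le\epsilon f(V)$ such that every component of $G-S$ has weak diameter $\Order(\frac1\epsilon)$. It runs in $\frac1\epsilon\log^{\Order(1)}(\frac1\epsilon)\cdot2^{\Order(\log^*n)}$ rounds.
\end{theorem}
\begin{proof}
Put $p=p(\epsilon/2)$ and $x=\lceil\log(2/\epsilon)\rceil$. By Lemma~\ref{lem:rec}, we can compute an $x$-decomposition of $G^p$ in $p(x\tau)^{\Order(1)}$ rounds of $G$. Let $U$ be the union of its sets. Their components in $G^p$ are clusters of weak diameter at most $pp_0$ in $G$, with $2x$ colors, and clusters of the same color are at distance more than $p$. Apply Lemma~\ref{lem:search} with $\epsilon/2$, which takes $\Order(x^2p)$ rounds, and add $V\setminus U$ to the set that it returns.
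\end{proof}

\section{Maximum Independent Set and Other Packing Problems}\label{sec:mis}

In a \emph{local packing problem}, there are $n^{\Order(1)}$ weighted items, each located at a node, and we seek a \emph{feasible} set of items of maximum weight. We require that:
\begin{enumerate}
\item the empty set is feasible, and subsets of feasible sets are feasible;
\item for some odd constant $r$, the union of two feasible sets whose locations are at distance more than $r$ is feasible;
\item the items at a node, their weights, and the feasibility of a set are determined by the constant-radius neighborhoods of the locations involved.
\end{enumerate}
With nodes as items and $r=1$, this includes \textsc{MWIS}, maximum weight induced forest, and maximum weight induced $k$-colorable subgraph. With edges or triangles as items and $r=3$, it includes maximum weight matching, induced matching and triangle packing. The constants below may also depend on the problem.

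\begin{theorem}\label{thm:main}
For every graph $H$ and every $\epsilon\in(0,\frac12)$, every local packing problem, and in particular \textsc{MWIS}, has a deterministic $(1+\epsilon)$-approximation algorithm on $H$-induced-minor-free graphs that runs in $\frac1\epsilon\log^{\Order(1)}(\frac1\epsilon)\cdot2^{\Order(\log^*n)}$ rounds in the {\sf LOCAL} model.
\end{theorem}
\begin{proof}
Every node first collects its constant-radius neighborhood as its input. Let $f(U)$ be the largest weight of a feasible set located in $U$. Condition~1 makes $f$ subadditive, and Condition~2 makes it additive on sets that are anticomplete in $G^r$. So $f$ is a size function on $G^r\in\GG$.

Apply Theorem~\ref{thm:ldd} to $G^r$ with $\epsilon/2$. In $\Order(\frac1\epsilon)$ further rounds, every component of $G^r-S$ computes an optimal feasible set located in it. The union of these sets is feasible, and its weight is
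\[
f(V\setminus S)\ge f(V)-f(S)\ge\left(1-\tfrac\epsilon2\right)f(V)\ge\frac{f(V)}{1+\epsilon}.\qedhere
\]
\end{proof}

A class that is closed under induced minors either excludes some graph $H$ or contains all graphs. The lower bound for general graphs \cite{bhkk16,cl23} therefore gives the following.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a graph class closed under induced minors, and fix a sufficiently small $\epsilon>0$. If $\mathcal C$ is the class of all graphs, then a $(1+\epsilon)$-approximation of \textsc{MWIS} on $\mathcal C$ requires $\Omega(\log n)$ rounds, even with randomization and unit weights. Otherwise, it can be computed deterministically in $2^{\Order(\log^*n)}$ rounds.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that one excluded induced minor is enough for distributed approximation schemes for packing problems whose runtime is almost independent of $n$. Sparsity, bounded growth and tree decompositions are not needed.

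Can the factor $2^{\Order(\log^*n)}$ be reduced to $\Order(\log^*n)$? It comes only from the Threshold Lemma. An exponential dependency on $\log^*$ is unavoidable in a related problem in differential privacy \cite{clnss23}, so an improvement may have to use the structure of the graph in that step too. Our method also leaves open covering problems such as minimum dominating set, where the nodes of $S$ cannot be ignored. Finally, we have not addressed the coloring part of the question of Konrad and Zamaraev, where $\Omega(\log n)$ rounds are already needed on trees \cite{l92}.

\end{document}
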